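# Critical branching Lévy processes killed at the origin: sharp conditions, stable motions and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Ren and Song found the tails of the extinction time and of the maximal displacement of a critical branching Lévy process killed at the origin, together with Yaglom limits. Their motion needs more than $2\alpha/(\alpha-1)$ moments, where $\alpha$ is the index of the offspring law. We show that the extinction and Yaglom theorems need no moment assumption: they hold for every motion attracted to a non-monotone strictly stable process. For their two theorems on maxima we find necessary and sufficient conditions. These involve only the positive jumps and differ from each other. For regularly varying jump tails we also find the exact asymptotics beyond both thresholds.

## 1. Results

Particles move as a real Lévy process $\xi$ with Lévy measure $\Pi$, and we put $\bar\Pi(x)=\Pi((x,\infty))$. At rate $\beta$, a particle is replaced by $k$ children with probability $p_k$, where $\sum kp_k=1$ and $p_1<1$. This is the *free* system. In the *killed* system, a particle is removed, with its potential descendants, on entering $(-\infty,0]$.

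Let $\mathbb P_y$ be the law of the killed system started from one particle at $y>0$. Let $Z_t$ be its point process, $\zeta$ its extinction time, $M_t$ its rightmost position at time $t$, and $M=\sup_tM_t$. For a single path we write $P_y$, with $P=P_0$. The entrance times into $(-\infty,0]$ and $[h,\infty)$ are $\tau$ and $\tau_h^+$. Put
$$\phi(v)=\beta\Big(\sum_kp_k(1-v)^k-1+v\Big),\qquad \psi(v)=\phi(v)/v .$$

### 1.1 Previous results

Lalley and Zheng [10] proved $\mathbb P_y(M\ge x)\sim cyx^{-3}$ for Brownian particles. To my knowledge, the best results for the killed system are those of Hou, Ren and Song [6]. They assume:

* **(H1)** Either $\sum k^2p_k<\infty$ and $\alpha=2$, or $n^\alpha\sum_{k\ge n}p_k$ has a positive finite limit for some $\alpha\in(1,2)$. Then $\phi(v)\sim\mathcal Cv^\alpha$.
* **(H2)** $E\xi_1=0$ and $E\xi_1^2=\sigma^2\in(0,\infty)$.
* **(H4)** $E|\xi_1|^{r_0}<\infty$ for some $r_0>2\alpha/(\alpha-1)$.

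Put $\nu=1/(\alpha-1)$ and $R(y)=y-E_y\xi_\tau$. They prove the following.

* **(I)** [6, Theorems 1.1, 1.3]. The quantities $t^{\nu}\mathbb P_{z\sqrt t}(\zeta>t)$ and $t^{\nu+1/2}\mathbb P_y(\zeta>t)/R(y)$ have positive finite limits, the second independent of $y$. From either starting point, the rescaled measure $Z_t$ given $\zeta>t$ converges in law.
* **(II)** [6, Theorem 1.7]. Given $\zeta>t$, $M_t/\sqrt t$ converges in law to the right end of the support of that limit.
* **(III)** [6, Theorem 1.5]. For $0<z<1$, $x^{2\nu}\mathbb P_{xz}(M\ge x)$ converges to the corresponding quantity for killed super-Brownian motion. If moreover $r_0>1+2\alpha/(\alpha-1)$, then $x^{2\nu+1}\mathbb P_y(M\ge x)\to\vartheta R(y)$ for a constant $\vartheta$.

More is known without killing. After Lalley and Shao [9] and Hou, Jiang, Ren and Song [4], Lehéricy [11] and Aurillard and Mourichoux [1] obtained the tail of the all-time maximum of a branching random walk under tail conditions like that in Theorem 1(c) below. Heavy tails are treated in [5, 12, 13]. Hou and Zhu [7] prove the unkilled, discrete-time analogue of (II) under a moment of order $2\alpha/(\alpha-1)$.

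### 1.2 The sharp form of (I)–(III)

**Theorem 1.** *Assume only (H1) and (H2). The limits in (I)–(III) depend on the model only through $\alpha,\mathcal C,\sigma$ and the displayed factor $R(y)$. Below, "holds" means "holds with these limits".*

*(a) (I) holds.*

*(b) (II) holds if and only if*
$$\bar\Pi(x)=o\big(x^{-2/(\alpha-1)}\big)\quad(\alpha<2),\qquad \bar\Pi(x)=o\big(1/(x^2\log x)\big)\quad(\alpha=2).$$

*(c) Each of the two limits in (III) holds if and only if $\bar\Pi(x)=o(x^{-2\alpha/(\alpha-1)})$. With $\mathrm B$ the Beta function,*
$$\vartheta=\Big(\frac{(\alpha+1)\sigma^2}{4\mathcal C}\Big)^{\nu}\Big[\frac1{\alpha+1}\,\mathrm B\Big(\frac1{\alpha+1},\frac{\alpha-1}{2\alpha+2}\Big)\Big]^{2\nu+1}.$$

*(d) If $x^{2\alpha/(\alpha-1)}\bar\Pi(x)$ has a positive finite limit, then $x^{2\nu+1}\mathbb P_y(M\ge x)/R(y)$ converges to a constant strictly larger than $\vartheta$. If it tends to infinity and $\bar\Pi$ is regularly varying, then*
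$$\mathbb P_y(M\ge x)\sim\frac2\sigma\sqrt{\frac\alpha{\alpha+1}}\;\mathcal C^{-\frac1{2\alpha}}\,R(y)\,\bar\Pi(x)^{\frac{\alpha+1}{2\alpha}} .$$

### 1.3 The general theorems

From now on we assume only the following.

* **(B)** $\phi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.
* **(D)** $\xi_t/a(t)\Rightarrow Y_1$, where $Y$ is strictly stable of index $\gamma\in(0,2]$ and $\rho=P(Y_1>0)\in(0,1)$.

We take $a$ continuous and strictly increasing, and put $T=a^{-1}$. If $Y$ has no positive jumps, then $\gamma>1$ and $\rho=1/\gamma$. In that case we normalise $a$ so that $Ee^{\theta Y_1}=e^{\theta^\gamma}$ for $\theta\ge0$, and put $W(z)=z_+^{\gamma-1}/\Gamma(\gamma)$.

Let $Q(t)$ be the survival probability of the free system, and let $\mathbf e$ be an independent standard exponential variable. Define
$$b(t)=\psi^{-1}(1/t),\qquad I(t)=\int_0^tQ(s)\,ds,\qquad \pi_y(t)=P_y(\tau>t\mathbf e),\qquad m=\gamma(1+\nu).$$
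We shall see that $Q(t)\sim\nu^\nu b(t)$ and $\pi_y(t)\sim\Gamma(\rho)P_y(\tau>t)$. These functions are regularly varying with indices $-\nu$ and $\rho-1$. The two thresholds are expressed through
$$\Lambda(x)=\frac{\bar\Pi(x)\,T(x)}{b(T(x))},\qquad \Theta(x)=\frac{\bar\Pi(x)\,I(T(x))}{b(T(x))}.$$

Put $\mathsf P_sg(z)=E_z[g(Y_s);\tau>s]$. For bounded $g\ge0$, let $U_sg$ be the unique bounded nonnegative solution of
$$U_sg=\mathsf P_sg-\int_0^s\mathsf P_r\big[(U_{s-r}g)^\alpha\big]dr ,$$
and set $V^c_s=\lim_{\theta\uparrow\infty}U_s(\theta1_{(c,\infty)})$. Thus $U$ is the cumulant semigroup of the superprocess with branching mechanism $\lambda^\alpha$ and motion $Y$ killed at $\tau$.

**Theorem 2 (survival and Yaglom limits).** *There are $C_*\in[1,\infty)$ and nonzero finite random measures $\eta$ and $\eta^z$ $(z>0)$ on $(0,\infty)$, depending only on $\alpha$ and $Y$, with the following properties. For $y,z>0$,*
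$$\mathbb P_y(\zeta>t)\sim C_*\,Q(t)\,P_y(\tau>t),\qquad \mathbb P_{za(t)}(\zeta>t)\sim V_1^0(z)\,b(t).$$
*Given $\zeta>t$, the measure $Z^{(t)}=b(t)\sum_{w\in Z_t}\delta_{w/a(t)}$ converges in law, in the weak topology, to $\eta$ under $\mathbb P_y$ and to $\eta^z$ under $\mathbb P_{za(t)}$. Moreover $Ee^{-\langle f,\eta^z\rangle}=1-U_1f(z)/V^0_1(z)$.*

**Theorem 3 (all-time maximum).**

*(i) Suppose $\Lambda(x)\to\ell\in[0,\infty)$. Then $Y$ has no positive jumps. There is exactly one pair of a number $A_\ell>0$ and a continuous $K_\ell:[0,1)\to[0,\infty)$ satisfying*
$$K_\ell(z)=A_\ell W(z)+\int_0^zW(z-r)\big[K_\ell(r)^\alpha-\ell(1-r)^{-m}\big]dr,\qquad K_\ell(1-)=\infty. \tag{1}$$
*For $0<z<1$ and $y>0$,*
$$\frac{\mathbb P_{xz}(M\ge x)}{b(T(x))}\to K_\ell(z),\qquad \frac{\mathbb P_y(M\ge x)}{b(T(x))\,\pi_y(T(x))}\to A_\ell . \tag{2}$$
*If $\ell>0$, then $A_\ell>A_0$.*

*(ii) Conversely, let $Y$ have no positive jumps. Suppose that, with $\ell=0$, the first limit in (2) holds for all $z$, or the second holds for one $y$. Then $\Lambda(x)\to0$.*

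*(iii) Suppose $\bar\Pi$ is regularly varying with index $-\omega$ and $\Lambda(x)\to\infty$. Define $T_*(x)$ by $\phi(b(T_*(x)))=\bar\Pi(x)$. Then*
$$\mathbb P_y(M\ge x)\sim B_*\,b(T_*(x))\,\pi_y(T_*(x)),$$
*where $B_*\in[1,2]$ depends only on $\alpha$ and $Y$ and is given by (19). This tail is regularly varying with index $-\omega(1-\rho+\rho/\alpha)$.*

**Theorem 4 (maximum at time $t$).** *Fix $y>0$ and work under $\mathbb P_y(\cdot\mid\zeta>t)$.*

*(i) Let $Y$ have no positive jumps. Then $M^\eta=\sup\operatorname{supp}\eta$ is finite, and $M_t/a(t)\Rightarrow M^\eta$ if and only if $\Theta(x)\to0$.*

*(ii) Suppose $\bar\Pi$ is regularly varying with index $-\omega$ and $\Theta(x)\to\infty$. Choose $d$ with $\bar\Pi(d(t))\sim b(t)/I(t)$. Then, for $h>0$, the probability that $M_t\le hd(t)$ tends to $E\exp\{-h^{-\omega}\eta((0,\infty))\}$.*

*The same statements hold under $\mathbb P_{za(t)}(\cdot\mid\zeta>t)$, with $\eta^z$ in place of $\eta$.*

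If $Y$ has positive jumps, Theorems 3(iii) and 4(ii) apply automatically, with $\omega=\gamma$. We do not identify limits for oscillating $\Lambda$ or $\Theta$, nor when $\Theta$ has a positive finite limit.

**Method.** The Feynman–Kac approach comes from [9, 6]. The sandwich in Lemma 11 and the use of scaling to prove uniqueness of blow-up solutions also appear in [6]. We replace moment estimates and strong approximation by three tools: the Wiener–Hopf factorisation (Lemma 5), recursive bounds of Keller–Osserman type (Lemma 7), and a sliding argument (Lemma 10).

## 2. Preliminaries

We use the theory of regular variation [3] freely. The functions $T$ and $b$ have indices $\gamma$ and $-\nu$, and $\phi(b(t))=b(t)/t$. The function $\phi$ is convex and $\psi$ is increasing. From $Q'=-\phi(Q)$ and Karamata's theorem we get $t\psi(Q(t))\to\nu$. Hence
$$\frac{Q(st)}{b(t)}\to q(s):=(\nu/s)^\nu,\qquad \phi_t(v):=\frac{t\,\phi(b(t)v)}{b(t)}\to v^\alpha\ \text{ locally uniformly in }v\ge0 .$$
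Since $\nu\ge1$, $I$ is slowly varying and $tb(t)=o(I(t))$.

### 2.1 The motion

Bars above and below a process denote its running supremum and infimum under $P$. We use these classical facts [2, 8, 14].

**(F1)** $\xi_{t\cdot}/a(t)\Rightarrow Y$ in Skorokhod space. Also, $T(x)\bar\Pi(x)$ tends to the mass that the Lévy measure of $Y$ gives to $(1,\infty)$.

**(F2)** Both $\xi$ and $Y$ oscillate. For $Y$, the origin is regular for both half-lines, and $Y_s,\bar Y_s,\underline Y_s$ have no atoms. Consequently, exit times from intervals and the side of exit converge jointly with the paths in (F1), when the rescaled starting points converge to an interior point.

**(F3)** (Wiener–Hopf.) The variable $\xi_{t\mathbf e}-\underline\xi_{t\mathbf e}$ is independent of $\underline\xi_{t\mathbf e}$ and has the law of $\bar\xi_{t\mathbf e}$. The variable $-\underline\xi_{t\mathbf e}$ is infinitely divisible, with no drift and with Lévy measure $N_t(dx)=\int_0^\infty s^{-1}e^{-s/t}P(-\xi_s\in dx)\,ds$ on $(0,\infty)$.

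**(F4)** If $Y$ has no positive jumps, then $\bar Y_{\mathbf e}$ is standard exponential. From $z\in(0,c)$, $Y$ leaves $(0,c)$ upwards with probability $W(z)/W(c)$. Its Green function in $(0,c)$ is $W(z)W(c-r)/W(c)-W(z-r)$.

By quasi-left-continuity, $\{\tau>s\}=\{\inf_{r\le s}\xi_r>0\}$ almost surely. Likewise $\{M\ge x\}$ is almost surely the event that some particle enters $[x,\infty)$.

**Lemma 5.** *Let $y>0$.*

*(a) $\pi_y$ is regularly varying with index $\rho-1$, and $\pi_y(t)\sim\Gamma(\rho)P_y(\tau>t)$.*

*(b) Under $P_y(\cdot\mid\tau>t\mathbf e)$, the pair $(\mathbf e,\xi_{t\mathbf e}/a(t))$ converges in law to a pair $(G,\Xi)$ whose law depends only on $Y$. Here $G$ is Gamma$(\rho)$ and $\Xi$ has the law of $\bar Y_{\mathbf e}$.*

*(c) For all $t>0$ and $h>y$,*
$$P_y(\tau_h^+<\tau\wedge t\mathbf e)\le\pi_y(t)\,\frac{P(\bar\xi_{t\mathbf e}>h/2-y)}{P(\underline\xi_{t\mathbf e}>-h/2)} .$$

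*Proof.* (a) We have $\pi_y(t)=P(-\underline\xi_{t\mathbf e}<y)$. For $\lambda>1$, the law of $-\underline\xi_{\lambda t\mathbf e}$ is that of $-\underline\xi_{t\mathbf e}$ plus an independent compound Poisson variable with Lévy measure $N=N_{\lambda t}-N_t$. Therefore
$$e^{-N((0,\infty))}\le\pi_y(\lambda t)/\pi_y(t)\le e^{-N([y,\infty))}.$$
For either of these two sets $A$, dominated convergence gives
$$N(A)=\int_0^\infty r^{-1}(e^{-r/\lambda}-e^{-r})P(-\xi_{rt}\in A)\,dr\to(1-\rho)\log\lambda .$$
This proves regular variation. The Tauberian and monotone density theorems give the equivalence.

(b) By (F3),
$$\text{given }\tau>t\mathbf e,\quad \xi_{t\mathbf e}\text{ is a copy of }\bar\xi_{t\mathbf e}\text{ plus a variable in }(0,y]. \tag{3}$$
For $\lambda,\theta\ge0$ put $t'=t/(1+\lambda)$. The joint Laplace transform of the pair equals
$$\frac{\pi_y(t')}{(1+\lambda)\pi_y(t)}\,E_y\big[e^{-\theta\xi_{t'\mathbf e}/a(t)}\mid\tau>t'\mathbf e\big].$$
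By (a) and (3), it tends to $(1+\lambda)^{-\rho}E\exp(-\theta\bar Y_{\mathbf e/(1+\lambda)})$.

(c) Given $\tau_h^+<\tau\wedge t\mathbf e$, the path stays above $h/2$ on $[\tau_h^+,t\mathbf e]$ with probability at least $P(\underline\xi_{t\mathbf e}>-h/2)$. In that case $\tau>t\mathbf e$ and $\xi_{t\mathbf e}>h/2$. Now use (3). ∎

### 2.2 The basic identity

Let $X$ be $\xi$, possibly augmented by the remaining time and by a flag recording whether a jump of a specified kind has occurred. Freeze each particle of the free system when its line of descent leaves a Borel set $O$. Given a Borel function $H:O^c\to[0,1]$, put
$$u(\mathsf x)=1-\mathbb E_{\mathsf x}\prod_{\text{frozen states }\mathsf w}(1-H(\mathsf w)).$$
In particular $u=H$ off $O$.

**Lemma 6.** *Let $k\ge0$ be bounded and Borel, and put $\mathcal A_s=\int_0^sk(X_r)dr$. For every finite stopping time $S$ not exceeding the exit time $S_O$ from $O$,*
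$$u(\mathsf x)=E_{\mathsf x}\Big[e^{-\mathcal A_S}u(X_S)+\int_0^Se^{-\mathcal A_s}\big(ku-\phi(u)\big)(X_s)\,ds\Big].$$

*Proof.* For $k=\beta$ and $S=S_O$, this is the decomposition at the first branching time. By the strong Markov property, the bracket with $k=\beta$, evaluated at $s\wedge S_O$, is then a bounded martingale $\mathcal N_s$. Integration by parts shows that the bracket for general $k$ equals $u(\mathsf x)+\int_0^Se^{\beta s-\mathcal A_s}d\mathcal N_s$. Stop at $S\wedge n$ and let $n\to\infty$, using bounded and monotone convergence. ∎

We use $k=0$, $k=\psi(u)$ (the Feynman–Kac formula) and $k=1/t$. The last choice gives
$$u(\mathsf x)=E_{\mathsf x}[u(X_S);S\le t\mathbf e]+E_{\mathsf x}[(u-t\phi(u))(X_{t\mathbf e});S>t\mathbf e]. \tag{4}$$
By the compensation formula, the expected number of jumps larger than $h$ in $[0,S\wedge t\mathbf e]$ is
$$t\,\bar\Pi(h)\,P_{\mathsf x}(S>t\mathbf e). \tag{5}$$
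The genealogy of the free system is independent of the motions. Selecting one particle alive at time $s$ therefore gives
$$\mathbb P_y(M_s>x)\ge Q(s)\,P_y(\tau>s,\ \xi_s>x). \tag{6}$$

### 2.3 Upper bounds

Start the free system at $0$. Let $\bar u(x)$ be the probability that it ever reaches $[x,\infty)$. Let $w(s,x)$ be the probability that it has a particle in $(x,\infty)$ at time $s$, and put $w^*(x)=\sup_sw(s,x)$.

**Lemma 7.**

*(a) If $\Lambda$ is bounded, then $\bar u(x)=O(b(T(x)))$.*

*(b) In the setting of Theorem 3(iii), $a(T_*(x))=o(x)$ and $\bar u(x)=O(b(T_*(x)))$.*

*(c) If $\Theta\to0$, there is $C$ such that for all $s,h>0$,*
$$\limsup_{t\to\infty}w(st,ha(t))/b(t)\le Ch^{-\gamma\nu}P(\bar Y_s\ge h/4).$$

*(d) In the setting of Theorem 4(ii), $a(t)=o(d(t))$ and $\limsup_t w(st,hd(t))/b(t)\le h^{-\omega}$ for all $s,h>0$.*

*Proof.* Write $x=h_1+h_2+h_3$ with $h_i>0$. At time $\tau^+_{h_1}$ the path is at least $h_3$ below $x$, unless it has just jumped by more than $h_2$. Also $v-t\phi(v)=v(1-t\psi(v))\le b(t)$ for all $v\in[0,1]$. So (4) and (5) give
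$$\bar u(x)\le b(t)+P(\bar\xi_{t\mathbf e}\ge h_1)\,\bar u(h_3)+t\bar\Pi(h_2). \tag{7}$$
Similarly, Lemma 6 with $k=0$ and $S=\tau_{h_1}^+\wedge s$, together with $w(r,\cdot)\le Q(r)$, gives
$$w(s,x)\le P(\bar\xi_s\ge h_1)\,w^*(h_3)+I(s)\bar\Pi(h_2). \tag{8}$$
Treating $s\le t$ and $s>t$ separately, we obtain
$$w^*(x)\le Q(t)+P(\bar\xi_t\ge h_1)\,w^*(h_3)+I(t)\bar\Pi(h_2). \tag{9}$$

We take $(h_1,h_2,h_3)=(x/4,x/4,x/2)$ and use the following observation. Let $F\ge0$ be bounded and $H$ regularly varying. Suppose that for every $\varepsilon>0$ there is $C$ with $F(x)\le CH(x)+\varepsilon F(x/2)$ for large $x$. Then $F=O(H)$. Indeed, for small $\varepsilon$ we get $(F/H)(x)\le C+\frac12(F/H)(x/2)$ for large $x$, and we iterate.

(a) Take $t=\delta T(x)$ in (7). The first and last terms are $O(b(T(x)))$. The probability tends to $P(\delta^{1/\gamma}\bar Y_{\mathbf e}\ge1/4)$, which is small for small $\delta$.

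(b) We have $\Lambda=\phi(b(T_*))/\phi(b(T))$, so $\Lambda\to\infty$ gives $T_*=o(T)$. Take $t=T_*(x)$ in (7). The probability tends to $0$, and $t\bar\Pi(x/4)=O(t\bar\Pi(x))=O(b(t))$.

(c) As in (a), (9) gives $w^*(x)=O(b(T(x)))$. Insert this in (8), at time $st$ and with $x=ha(t)$. The last term there is $o(b(t))$.

(d) By (F1), $\omega\ge\gamma$. So $d$ is regularly varying with positive index, and we may take it continuous and increasing. Since $\bar\Pi(a(t))/\bar\Pi(d(t))\sim\Theta(a(t))\to\infty$, we have $a=o(d)$. Now (9) with $t=d^{-1}(x)$ gives $w^*(x)=O(b(d^{-1}(x)))$. Apply (8) at time $st$, with $x=hd(t)$ and $h_1=h_3=\varepsilon x$. The upper limit is at most $((1-2\varepsilon)h)^{-\omega}$. Let $\varepsilon\to0$. ∎

### 2.4 Lower bounds from one large jump

**Lemma 8.** *Let $y,x>0$.*

*(a) If $0<\bar\Pi(x)\le\phi(1)$ and $t=T_*(x)$, then $\mathbb P_y(M\ge x)\ge\frac12b(t)\pi_y(t)$.*

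*(b) If $s,h>0$, $0<\lambda\le\bar\Pi(x+h)$ and $n:=\lambda I(s)\le1$, then*
$$\mathbb P_y(M_s>x)\ge n\,e^{-s\psi(n)}\,P(\underline\xi_s>-h)\,\big[P_y(\tau>s)-e\lambda s\,\pi_y(s)\big].$$

*Proof.* (a) Let $u(y)$ be the probability that some particle of the killed system makes a jump larger than $x$. Then $\mathbb P_y(M\ge x)\ge u(y)$. The same probability $u_0$ for the free system satisfies $\phi(u_0)=\bar\Pi(x)(1-u_0)$, by conditioning on the first event. Hence $u\le u_0\le b(t)$, and so $\psi(u)\le1/t$.

Let $J$ be the time of the first such jump of $\xi$. The Feynman–Kac formula gives $u(y)\ge p:=P_y(J<\tau\wedge t\mathbf e)$. By (5),
$$p=b(t)P_y(\tau\wedge J>t\mathbf e)\ge b(t)(\pi_y(t)-p).$$
Since $b(t)\le1$, the claim follows.

(b) Mark jumps larger than $x+h$ independently, so that marks occur at rate $\lambda$. Let $J$ be the time of the first mark. Consider the event that at time $s$ the killed system has a particle above $x$ whose line of descent carries a mark. Let $u$ be its probability as a function of the current state, with remaining time $r\le s$.

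In an unmarked state, Lemma 6 with $k=0$ gives $u\le\lambda I(r)\le n$. Just after a mark, (6) gives $u\ge Q(r)P(\underline\xi_s>-h)$. By the Feynman–Kac formula, the initial value of $u$ is at least
$$e^{-s\psi(n)}P(\underline\xi_s>-h)\int_0^s\lambda\,Q(s-r)\,P_y(\tau\wedge J>r)\,dr .$$
Finally, $P_y(\tau\wedge J>r)\ge P_y(\tau>s)-\lambda E_y[\tau\wedge s]$ for $r\le s$, and $E_y[\tau\wedge s]\le es\,\pi_y(s)$. ∎

## 3. Proofs of Theorems 2 and 4

Write $a=a(t)$ and $b=b(t)$. For Borel $g:(0,\infty)\to[0,1/b]$, extended by zero to $(-\infty,0]$, put
$$U^t_sg(z)=\frac1b\Big(1-\mathbb E_{az}\prod_{w\in Z_{st}}\big(1-bg(w/a)\big)\Big),\qquad \mathsf P^t_sg(z)=E_{az}[g(\xi_{st}/a);\tau>st].$$
Lemma 6 gives
$$U^t_sg=\mathsf P^t_sg-\int_0^s\mathsf P^t_r\,\phi_t(U^t_{s-r}g)\,dr. \tag{10}$$
The operators $U_s^t$ form a monotone semigroup in $s$, and $U^t_sg\le Q(st)/b$. For $0\le\lambda\le1$ and $h\ge0$ they satisfy
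$$|U^t_sg-U^t_sg'|\le\mathsf P^t_s|g-g'|,\qquad U_s^t(\lambda g)\ge\lambda U_s^tg,\qquad U^t_sg(z)\le U^t_s[g(\cdot-h)](z+h). \tag{11}$$
These follow, respectively, from the first moment formula, from concavity of $\lambda\mapsto1-\prod(1-\lambda v_i)$, and from translating the system upwards by $h$.

Say that $F_t\to F$ *continuously* if $F_t(\mathsf x_t)\to F(\mathsf x)$ whenever $\mathsf x_t\to\mathsf x$.

**Lemma 9.** *Let $g_t$ be uniformly bounded and converge continuously to $g$ at all points outside a countable set. Then $U^t_sg_t(z)\to U_sg(z)$ continuously in $(s,z)\in(0,\infty)^2$.*

*Proof.* By (F1) and (F2), $\mathsf P^t_sg_t(z)\to\mathsf P_sg(z)$ continuously. Let $N$ bound the $g_t$, so that $0\le U^t_sg_t\le N$. Solve (10) by Picard iteration from $0$, with nonlinearity $\phi_t(v_+\wedge N)$.

By convexity these nonlinearities are uniformly Lipschitz for large $t$. So the iterates converge uniformly in $t$, in $z$, and in $s$ in bounded sets. By induction, (F2) and dominated convergence, each iterate converges continuously to the corresponding iterate for $U$. ∎

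Hence, for bounded $g$ with countably many discontinuities, $U_sg(z)$ is continuous, $U_sg\le q(s)$, and $U$ inherits monotonicity, the semigroup property and (11).

The function $V_\delta^c$ is bounded and nondecreasing. Letting $\theta\to\infty$ in the semigroup property gives $V^c_s=U_{s-\delta}V^c_\delta$. So $V^c$ is continuous on $(0,\infty)^2$. Moreover,
$$V_s^c(z)\ge q(s)\,P_z(\tau>s,\ Y_s>c). \tag{12}$$
To see this, take $g_t=b^{-1}Q(\varepsilon t)1_{(c,\infty)}$. Then $bU_s^tg_t(z)$ is the probability that some particle of $Z_{st}$ above $ca$ has descendants in the free system at time $(s+\varepsilon)t$. As in (6), this is at least $Q((s+\varepsilon)t)P_{az}(\tau>st,\xi_{st}>ca)$. Let $t\to\infty$ and then $\varepsilon\to0$.

**Lemma 10.** *Let $g_t=b^{-1}1_{(c,\infty)}$. If $c=0$, or if $c>0$ and $\Theta\to0$, then $U_s^tg_t(z)\to V^c_s(z)$ continuously.*

*Proof.* Let $(s_t,z_t)\to(s,z)$. The lower bound follows from Lemma 9, since $g_t\ge\theta1_{(c,\infty)}$ eventually, for each $\theta$.

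For the upper bound fix $\varepsilon>0$ and $0<\delta<s$, and put $c'=(c-\varepsilon)_+$. Everywhere, $U^t_\delta g_t\le Q(\delta t)/b$. On $(0,c']$, Lemma 7(c) gives $U_\delta^tg_t\le w(\delta t,\varepsilon a)/b\le e_\delta+o(1)$, where $e_\delta\to0$ as $\delta\to0$. If $c=0$ this interval is empty, and we take $e_\delta=0$. By (11) and Lemma 9,
$$\limsup_tU^t_{s_t}g_t(z_t)\le U_{s-\delta}\big[q(\delta)1_{(c',\infty)}\big](z)+e_\delta .$$
By (12), $V^c_\delta\ge\kappa_\delta\,q(\delta)1_{(c'+2\varepsilon,\infty)}$, where $\kappa_\delta=P(\underline Y_\delta>-\varepsilon)\to1$ as $\delta\to0$. The last two inequalities in (11) therefore give
$$V_s^c(z+2\varepsilon)=U_{s-\delta}V_\delta^c(z+2\varepsilon)\ge\kappa_\delta\,U_{s-\delta}\big[q(\delta)1_{(c',\infty)}\big](z).$$
So the upper limit is at most $V^c_s(z+2\varepsilon)/\kappa_\delta+e_\delta$. Let $\delta\to0$ and then $\varepsilon\to0$. ∎

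**Lemma 11.** *Suppose $U^t_sg_t(z)\to F(s,z)$ continuously on $(0,\infty)^2$. Then for every $y>0$, the ratio $U^t_1g_t(y/a)/\pi_y(t)$ has a finite limit $D(F)$. For $0<\delta\le1/2$,*
$$e^{-C\delta}D_\delta(F)\le D(F)\le D_\delta(F),\qquad D_\delta(F):=\frac{E[F(1-G,\Xi);G<\delta]}{1-e^{-\delta}}, \tag{13}$$
*where $C$ does not depend on $(g_t)$.*

*Proof.* We have $t\psi(Q(t/2))\le C$ for large $t$. For $r<\delta$, the Feynman–Kac formula therefore gives
$$e^{-C\delta}\,\mathsf P_r^tU_{1-r}^tg_t\le U_1^tg_t\le\mathsf P^t_rU^t_{1-r}g_t .$$
Evaluate at $y/a$, integrate against $e^{-r}dr$ over $(0,\delta)$, and divide by $(1-e^{-\delta})\pi_y(t)$. The functions $U^t_{1-r}g_t$ are uniformly bounded. So by Lemma 5(b), all limit points of the ratio lie in $[e^{-C\delta}D_\delta(F),D_\delta(F)]$. As $\delta$ is arbitrary, they coincide. ∎

By (13), $D(F)$ depends only on $F$ and $Y$. Also, among such limits $F$, the functional $D$ is continuous under pointwise convergence, because $F\le q(1/2)$ for $s\ge1/2$.

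**Proof of Theorem 2.** We have $\mathbb P_{az}(\zeta>t)=b\,U^t_1[b^{-1}](z)$. Lemmas 10, 11 and 5(a) give both asymptotics, with $C_*=\Gamma(\rho)D(V^0)/q(1)$. By (6), $C_*\ge1$, and by (12), $V_1^0(z)>0$.

Let $f\ge0$ be bounded and continuous. Then $g_t=(1-e^{-bf})/b\to f$ uniformly, so
$$\mathbb E_y\big[1-e^{-\langle f,Z^{(t)}\rangle}\mid\zeta>t\big]\to D(Uf)/D(V^0).$$
If $f_n\to0$ boundedly and pointwise, then $U_sf_n\le\mathsf P_sf_n\to0$, and so $D(Uf_n)\to0$. Taking $f_n=1/n$ shows that the total masses are tight. Taking such $f_n$ equal to $1$ outside $[1/n,n]$ shows that the mass outside large compact sets is small in probability.

Thus $Z^{(t)}$ is tight in the weak topology. It converges to a random measure $\eta$ with
$$E\big[1-e^{-\langle f,\eta\rangle}\big]=D(Uf)/D(V^0). \tag{14}$$
Letting $f=\theta\uparrow\infty$ shows that $\eta\ne0$ almost surely. For the starting point $za(t)$, replace $D(F)$ by $F(1,z)$. ∎

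**Proof of Theorem 4.** We treat a fixed starting point $y$. For the starting point $za(t)$, replace $D(F)$ by $F(1,z)$ and note that $P_{za(t)}(\tau>t)$ has a positive limit.

*(i), sufficiency.* Let $\Theta\to0$. By Lemmas 10 and 11,
$$\mathbb P_y(M_t>ca\mid\zeta>t)\to D(V^c)/D(V^0).$$
For $f(z)=(z-c)_+\wedge1$, (11) gives $U(\theta f)\uparrow V^c$ as $\theta\uparrow\infty$. So by (14) the limit is $P(M^\eta>c)$.

The law of $\eta$ depends only on $\alpha$ and $Y$. We may therefore estimate it using $\xi=Y$, for which $\Theta=0$. Doob's inequality gives $P(\bar Y_1\ge h)\le e^{1-h}$. By Lemma 7(c), $V_s^c(z)\le Ce^{-c/8}$ for $c\ge2$, $z\le c/2$ and $s\le1$. Since $\Xi$ is exponential, (13) with $\delta=1/2$ yields
$$P(M^\eta>c)\le C'e^{-c/8}. \tag{15}$$
In particular $M^\eta$ is finite.

*(i), necessity.* Suppose $\Theta(x_j)\ge\kappa\in(0,1]$ along some $x_j\to\infty$. Fix $c\ge1$ and put $t=T(x_j/(c+1))$. By regular variation, for large $j$,
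$$\lambda:=\tfrac\kappa2(c+1)^{-\gamma\nu}\,b(t)/I(t)\le\bar\Pi(x_j).$$
Apply Lemma 8(b) with $s=t$, $x=ca$ and $h=a$. Here $n\le b(t)$, so $t\psi(n)\le1$. Also $\lambda t\to0$. With Lemma 5(a) and Theorem 2 we get
$$\liminf_j\mathbb P_y(M_t>ca\mid\zeta>t)\ge\kappa'(c+1)^{-\gamma\nu},$$
where $\kappa'>0$ does not depend on $c$. If $M_t/a(t)\Rightarrow M^\eta$, this contradicts (15) for large $c$.

*(ii).* Put $x=hd(t)$, $\theta=h^{-\omega}$ and $g_t=b^{-1}1_{(x/a,\infty)}$. Fix $\delta>0$. The functions $F_t=U^t_\delta g_t$ are uniformly bounded. For $z_t\to z$ we claim
$$g^\delta(z):=\theta e^{-\delta\theta^{\alpha-1}}P_z(\tau>\delta)\le\liminf F_t(z_t)\le\limsup F_t(z_t)\le\theta ,$$
where $P_z$ refers to $Y$. The upper bound is Lemma 7(d). For the lower bound, apply Lemma 8(b) with time $\delta t$, margin $\varepsilon x$ and $\lambda=\bar\Pi((1+\varepsilon)x)$. Then $n/b\to\theta(1+\varepsilon)^{-\omega}$, $\lambda t\to0$ and $P(\underline\xi_{\delta t}>-\varepsilon x)\to1$. Let $\varepsilon\to0$.

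Now apply Lemma 9 to $F_t\wedge g^\delta$ and $F_t\vee\theta$. For $(s_t,z_t)\to(s,z)$ and $\delta<s$, all limit points of $U^t_{s_t}g_t(z_t)$ lie between $U_{s-\delta}g^\delta(z)$ and $U_{s-\delta}\theta(z)$. By (11), these two bounds differ by at most
$$\theta\big[P_z(\tau>s-\delta)-e^{-\delta\theta^{\alpha-1}}P_z(\tau>s)\big],$$
which tends to $0$ with $\delta$. Hence $U^t_sg_t\to U_s\theta$ continuously. Lemma 11 and (14) finish the proof. ∎

## 4. Proof of Theorem 3

Put $u(y)=\mathbb P_y(M\ge x)$, with $u=0$ on $(-\infty,0]$ and $u=1$ on $[x,\infty)$. Lemma 6 applies with $O=(0,x)$. The function $u$ is nondecreasing, and $u(y)\le\bar u(x-y)$.

### 4.1 Bounded $\Lambda$

If $\Lambda$ is bounded, then $T\bar\Pi\to0$. So $Y$ has no positive jumps, by (F1). Put $t=T(x)$ and $b=b(t)$. For $0<z<1$ define
$$K^x(z)=\frac{u(xz)}b,\qquad g^x(z)=\frac tb\int_{r>x(1-z)/2}u(xz+r)\,\Pi(dr).$$
Both functions are nondecreasing. For each fixed $h>0$, Lemma 7(a) and the boundedness of $\Lambda$ give
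$$\bar u(hx)=O(b),\qquad t\bar\Pi(hx)=O(b). \tag{16}$$
So both functions are bounded on each $(0,c]$ with $c<1$, uniformly for large $x$. For $0<\varepsilon<(1-z)/2$,
$$\Lambda(x)\le\frac tb\bar\Pi(x(1-z))\le g^x(z)\le\frac tb\bar\Pi(x(1-z-\varepsilon))+O(\bar u(\varepsilon x)). \tag{17}$$
By Helly's theorem, every sequence $x\to\infty$ has a subsequence along which $K^x\to K$ and $g^x\to g$ pointwise on $(0,1)$. Write $W*F(z)=\int_0^zW(z-r)F(r)\,dr$.

**Proposition 12.** *Along such a subsequence, there is $A>0$ such that*
$$K=AW+W*(K^\alpha-g),\qquad K(1-)=\infty,\qquad \frac{u(y)}{b\,\pi_y(t)}\to A\quad\text{for every }y>0.$$

*Proof. Step 1: the equation.* Let $0<z<c<1$, where $c$ is a continuity point of $K$. Let $S$ be the exit time from $(0,cx)$. Lemma 6 gives
$$u(xz)=E_{xz}u(\xi_S)-E_{xz}\int_0^S\phi(u(\xi_s))\,ds .$$
The bound $\sup_yP_y(S>t)\le P(|\xi_t|<x)$ stays away from $1$. So $S/t$ has exponential tails, uniformly in large $x$.

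Fix $0<\varepsilon<(1-c)/2$. By compensation, exits by a jump larger than $\varepsilon x$ contribute
$$E_{xz}\int_0^S\int_{r>\varepsilon x}u(\xi_s+r)1_{\{\xi_s+r\ge cx\}}\,\Pi(dr)\,ds$$
to $E_{xz}u(\xi_S)$. The inner integral differs from $(b/t)g^x(\xi_s/x)$ only through jumps larger than $\varepsilon x$ that land at or below $x(1+c)/2$. The difference is thus at most $\bar\Pi(\varepsilon x)\,\bar u(x(1-c)/2)=o(b/t)$.

These exits have probability $O(t\bar\Pi(\varepsilon x))\to0$. So the remaining upward exits have probability tending to $W(z)/W(c)$. On them, $u(\xi_S)/b$ lies between $K^x(c)$ and $K^x(c+\varepsilon)$.

The functions $\phi_t(K^x)-g^x$ are uniformly bounded on $(0,c]$. They converge continuously to $F=K^\alpha-g$ outside a countable set, in which $Y$ spends no time. Let $x\to\infty$ and then $\varepsilon\to0$. By (F2) and (F4),
$$K(z)=K(c)\frac{W(z)}{W(c)}-\int_0^c\Big[\frac{W(z)W(c-r)}{W(c)}-W(z-r)\Big]F(r)\,dr=AW(z)+W*F(z)$$
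for some constant $A$. As $W*F(z)=O(z^\gamma)$, we have $A=\lim_{z\downarrow0}K(z)/W(z)\ge0$. In particular $A$ does not depend on $c$, and $K$ is continuous.

*Step 2: blow-up.* By (6), $K(z)\ge q(s)P_z(\tau>s,Y_s>1)$. Let $z\uparrow1$ and then $s\downarrow0$. The probability tends to $\rho$, so $K(1-)=\infty$. If $A=0$, then $K\le W*K^\alpha$, and Gronwall's lemma forces $K\equiv0$. Hence $A>0$.

*Step 3: a fixed starting point.* Apply (4) with $\delta t$ in place of $t$ and $S=\tau\wedge\tau^+_{x/2}$. Separate the exits by a jump larger than $x/4$, and use (5). This gives
$$\Big|u(y)-E_y\big[u(\xi_{\delta t\mathbf e}\wedge\tfrac x2);\tau>\delta t\mathbf e\big]\Big|\le2\bar u(\tfrac x4)\,P_y(\tau^+_{x/2}<\tau\wedge\delta t\mathbf e)+\delta t\big[\bar\Pi(\tfrac x4)+\phi(\bar u(\tfrac x2))\big]\pi_y(\delta t).$$
By Lemma 5(c) and (F4), for small $\delta$,
$$\limsup_x\frac{P_y(\tau^+_{x/2}<\tau\wedge\delta t\mathbf e)}{\pi_y(\delta t)}\le2e^{-\delta^{-1/\gamma}/4}\le\delta .$$
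Use also (16), Lemma 5(b) and $\pi_y(\delta t)/\pi_y(t)\to\delta^{\rho-1}$. It follows that every limit point of $u(y)/(b\pi_y(t))$ is within $C\delta^\rho$ of
$$\delta^{\rho-1}E\,K\big((\delta^{1/\gamma}\Xi)\wedge\tfrac12\big),$$
with $C$ independent of $\delta$. Now $\rho-1=-(\gamma-1)/\gamma$, and $K/W$ is bounded on $(0,1/2]$. So as $\delta\to0$ this expression tends to $A\,EW(\Xi)=A$. ∎

We need two facts about Volterra equations.

*Comparison.* Let $\Phi$ and $k\ge0$ be locally bounded on $[z_0,1)$, and suppose $\Phi(z)\ge\int_{z_0}^zW(z-r)k(r)\Phi(r)\,dr$. Then $\Phi\ge0$, by Gronwall's lemma for the negative part of $\Phi$. We apply this to differences $\Phi=\tilde K-K$, writing $\tilde K^\alpha-K^\alpha=k\Phi$.

*Scaling.* Let $(A,K)$ solve (1) and let $0<\lambda<1$. The function $K^{[\lambda]}(z)=\lambda^{\gamma\nu}K(\lambda z)$ is bounded on $[0,1)$. It satisfies the integral equation in (1), with $A$ replaced by $\lambda^{m-1}A$ and with $\ell(1-r)^{-m}$ replaced by $\ell(\lambda^{-1}-r)^{-m}\le\ell(1-r)^{-m}$.

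**Proof of (1) and (2).** If $\Lambda\to\ell$, then $t\bar\Pi(hx)/b\to\ell h^{-m}$. So (17) gives $g(z)=\ell(1-z)^{-m}$, and every subsequential limit $(A,K)$ solves (1). It remains to prove uniqueness.

Let $(A,K)$ and $(\tilde A,\tilde K)$ be two solutions. If $A<\tilde A$, choose $\lambda<1$ with $\lambda^{m-1}\tilde A\ge A$. Comparison gives $K\le\tilde K^{[\lambda]}$, which contradicts $K(1-)=\infty$. So $A=\tilde A$, and then comparison gives $K=\tilde K$. ∎

Taking $\xi=Y$ shows that $(A_0,K_0)$ exists whenever $Y$ has no positive jumps. The next lemma gives $A_\ell>A_0$ for $\ell>0$, and so completes (i).

**Lemma 13.** *In Proposition 12, if $g\ge\kappa$ for a constant $\kappa>0$, then $A>A_0$.*

*Proof.* Suppose $A\le A_0$. By comparison, $K\le K_0$. Choose $\lambda<1$ so close to $1$ that $\tilde K=K_0^{[\lambda]}$ satisfies
$$K_0^\alpha\le\tilde K^\alpha+\tfrac\kappa2\ \text{ on }[0,\tfrac12],\qquad (1-\lambda^{m-1})A_0W\le\tfrac\kappa2\,W*1\ \text{ on }[\tfrac12,1].$$
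Subtracting the two equations gives, for $1/2\le z<1$,
$$\tilde K(z)-K(z)\ge\int_{1/2}^zW(z-r)\big(\tilde K^\alpha-K^\alpha\big)(r)\,dr .$$
Hence $K\le\tilde K$ on $[1/2,1)$. This contradicts $K(1-)=\infty$. ∎

**Proof of (ii).** Suppose $\Lambda\to\infty$ along a sequence. Along it $T_*/T\to0$. Since $\pi_y$ is nonincreasing, Lemma 8(a) gives
$$\inf_{y>0}\frac{\mathbb P_y(M\ge x)}{b(T(x))\,\pi_y(T(x))}\ge\frac{b(T_*(x))}{2b(T(x))}\to\infty .$$
As $\pi_{xz}(T(x))$ has a positive limit, this contradicts either hypothesis. So $\Lambda$ is bounded.

Suppose next that $\Lambda\ge\kappa>0$ along a sequence. Pass to a subsequence as in Proposition 12. By (17), $g\ge\kappa$, so $A>A_0$ by Lemma 13. But either hypothesis forces $A=A_0$; for the first, recall that $A=\lim_{z\downarrow0}K(z)/W(z)$. Hence $\Lambda\to0$. ∎

### 4.2 Proof of (iii)

Put $t=T_*(x)$, $a=a(t)$ and $b=b(t)$, so that $t\bar\Pi(x)=b$. By Lemma 7(b), $a=o(x)$ and $\bar u(hx)=O(b)$ for each $h>0$. The functions
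$$L^x(z)=u\big((az)\wedge\tfrac x2\big)/b$$
are therefore nondecreasing and uniformly bounded.

Let the starting point $y_x$ be either a fixed $y$, or $az$ with $z$ fixed. Write $\pi=\pi_{y_x}(t)$. Fix $0<\varepsilon<1/4$ and apply (4) with $S=\tau\wedge\tau^+_{\varepsilon x}$. By Lemma 5(c),
$$P_{y_x}(\tau^+_{\varepsilon x}<\tau\wedge t\mathbf e)=o(\pi),\qquad\text{so}\qquad P_{y_x}(S>t\mathbf e)\sim\pi .$$

Consider the first term of (4). An upward exit without a jump larger than $(1-2\varepsilon)x$ ends where $u\le\bar u(\varepsilon x)=O(b)$. Such exits contribute $o(b\pi)$. Every jump larger than $(1-2\varepsilon)x$ causes an exit, and every jump larger than $x$ ends where $u=1$. By (5), the first term of (4) therefore lies between $(1+o(1))b\pi$ and $((1-2\varepsilon)^{-\omega}+o(1))b\pi$.

In the second term of (4), the integrand equals $b(L^x-\phi_t(L^x))(\xi_{t\mathbf e}/a)$. With this bounded expression, replacing $\{S>t\mathbf e\}$ by $\{\tau>t\mathbf e\}$ costs $o(b\pi)$. Since $\varepsilon$ is arbitrary,
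$$L^x(y_x/a)=E_{y_x}\big[\big(1+L^x-\phi_t(L^x)\big)(\xi_{t\mathbf e}/a);\ \tau>t\mathbf e\big]+o(\pi). \tag{18}$$

Take $y_x=az$. Every pointwise subsequential limit $L$ of $L^x$ satisfies
$$L(z)=E_z\big[(1+L-L^\alpha)(Y_{\mathbf e});\ \tau>\mathbf e\big],\qquad z>0.$$
Letting $z\to\infty$ gives $L(\infty)=1$, so $0\le L\le1$. As $\alpha\le2$, the map $v\mapsto v-v^\alpha$ is $1$-Lipschitz on $[0,1]$. So the difference $\Phi$ of two $[0,1]$-valued solutions satisfies $|\Phi(z)|\le E_z[|\Phi(Y_{\mathbf e})|;\tau>\mathbf e]$. Iterating with independent copies $\mathbf e_i$ of $\mathbf e$,
$$|\Phi(z)|\le P_z(\tau>\mathbf e_1+\dots+\mathbf e_n)\to0 .$$
Thus $L$ is unique, and $L^x\to L$.

Now take $y_x=y$ in (18). Since $\Xi$ has no atoms, Lemma 5(b) gives
$$\frac{u(y)}{b\,\pi_y(t)}\to B_*:=E\big[(1+L-L^\alpha)(\bar Y_{\mathbf e})\big]\in[1,2]. \tag{19}$$
Finally, $b\circ T_*=\phi^{-1}\circ\bar\Pi$ has index $-\omega/\alpha$, and $T_*$ has index $\omega(\alpha-1)/\alpha$. Lemma 5(a) then gives the stated index. ∎

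## 5. Proof of Theorem 1

Under (H1) and (H2), $Y$ is Brownian motion with generator $d^2/dz^2$, and
$$a(t)=\sigma\sqrt{t/2},\qquad T(x)=2x^2/\sigma^2,\qquad b(t)\sim(\mathcal Ct)^{-\nu}.$$
Also $R(y)<\infty$ under (H2) alone [6, Lemma 2.8]. Optional stopping at $\tau\wedge t\mathbf e$ gives
$$E_y[\xi_{t\mathbf e};\tau>t\mathbf e]=y-E_y[\xi_\tau;\tau\le t\mathbf e]\to R(y).$$
By (3), the left side equals $\pi_y(t)(E\bar\xi_{t\mathbf e}+O(1))$. Doob's $L^2$ inequality gives uniform integrability, so $E\bar\xi_{t\mathbf e}/a(t)\to E\bar Y_{\mathbf e}=1$. Therefore
$$\pi_y(t)\sim R(y)/a(t).$$

Next, $\Lambda(x)$ is asymptotic to a positive constant times $x^{2\alpha/(\alpha-1)}\bar\Pi(x)$. Likewise $\Theta(x)$ is asymptotic to a positive constant times $x^{2\nu}\bar\Pi(x)$ if $\alpha<2$, and times $x^2(\log x)\bar\Pi(x)$ if $\alpha=2$. Under (H4) both tend to zero. Our limits therefore coincide with those of [6], after the constant changes of scale above. Theorems 2–4 now give Theorem 1, apart from the two explicit constants.

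For $\ell=0$, equation (1) reads $K''=K^\alpha$, with $K(0)=0$, $K'(0)=A_0$ and $K(1-)=\infty$. Thus $(K')^2=A_0^2+\frac2{\alpha+1}K^{\alpha+1}$, and
$$1=\int_0^\infty\frac{dv}{\sqrt{A_0^2+\frac2{\alpha+1}v^{\alpha+1}}}=A_0^{-\frac{\alpha-1}{\alpha+1}}\Big(\frac{\alpha+1}2\Big)^{\frac1{\alpha+1}}\frac1{\alpha+1}\,\mathrm B\Big(\frac1{\alpha+1},\frac{\alpha-1}{2\alpha+2}\Big).$$
Since $\vartheta=A_0(\sigma^2/2\mathcal C)^\nu$, this is the formula in (c).

In the regime of Section 4.2, the resolvent equation for $L$ reads $L-L''=1+L-L^\alpha$, with $L(0+)=0$ and $L(\infty)=1$. So $\frac12(L')^2+L-L^{\alpha+1}/(\alpha+1)$ is constant, equal to its value $\alpha/(\alpha+1)$ at infinity. Hence
$$B_*=\int_0^\infty e^{-z}(L-L'')\,dz=L'(0)=\sqrt{2\alpha/(\alpha+1)} .$$
With $t=T_*(x)$ we have $b\sim(\bar\Pi(x)/\mathcal C)^{1/\alpha}$ and $b\,\pi_y(t)\sim\sigma^{-1}R(y)\sqrt{2b\bar\Pi(x)}$. This gives the formula in (d). ∎
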